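\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Rist}{Rist}
\DeclareMathOperator{\IMG}{IMG}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\numberwithin{equation}{section}

\begin{document}

\title[Congruence kernels of unicritical groups]{The congruence subgroup problem for $p$-Basilica groups and unicritical polynomials}
\author{Claude}
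\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the congruence kernel of the $p$-Basilica groups and of the iterated monodromy group of every post-critically finite polynomial $z^d+c$. If the critical point is periodic, the kernel is an explicit group of measures on the boundary of the tree. It is abelian unless the period is $2$, in which case it is a Heisenberg group. As a consequence, a normal subgroup of finite index is a congruence subgroup precisely when every prime dividing its index divides $d$. If the critical point is strictly preperiodic, the group has the congruence subgroup property, with exactly six exceptions. These are all quadratic, and we compute their kernels.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $d\ge 2$ and write $T$ for the $d$-adic tree. A group $G\le\Aut(T)$ has an obvious supply of subgroups of finite index, the \emph{congruence subgroups}, namely those that contain a level stabiliser $\St_G(k)$. The \emph{congruence subgroup problem} asks for the \emph{congruence kernel}
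\[
C=\ker\big(\widehat G\longrightarrow\overline G\big),
\]
where $\widehat G$ is the profinite completion of $G$ and $\overline G$ is its closure in $\Aut(T)$. If $C=1$ then $G$ has the \emph{congruence subgroup property}. For regular branch groups there is a general method for computing $C$, due to Bartholdi, Siegenthaler and Zalesskii~\cite{BSZ}. Much less is known for groups that are only weakly branch.

Standard examples of the latter are the Basilica group~\cite{GZ} and the \emph{$p$-Basilica groups} of Di Domenico, Fern\'andez-Alcober, Noce and Thillaisundaram~\cite{DFNT}. Here $d=p$ is a prime, and the generators are
\[
a=(1,\dots,1,b)\quad\text{and}\quad b=(1,\dots,1,a)\sigma,
\]
with $\sigma$ a $p$-cycle. It is proved in~\cite{DFNT} that these groups have the \emph{$p$-congruence subgroup property}: all normal subgroups of $p$-power index are congruence subgroups. It is also proved there that they have neither the congruence subgroup property nor the \emph{weak congruence subgroup property}, which asks that every subgroup of finite index contain some $\St_G(k)'$. The $2$-congruence subgroup property of the Basilica group goes back to Garrido and Uria-Albizuri~\cite{GU}, and Petschick and Rajeev~\cite{PR} obtained the $p$-congruence subgroup property for their generalised Basilica groups on the $p$-adic tree. As far as we know, the congruence kernel has not been determined for any of these groups.

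The Basilica group is the iterated monodromy group of $z^2-1$. In this paper we solve the congruence subgroup problem for $\IMG(f)$ whenever $f(z)=z^d+c$ is post-critically finite. This means that there are $0\le m<n$ such that the points $z_i=f^i(0)$ with $1\le i\le n$ are distinct and $z_{n+1}=z_{m+1}$. The critical point $0$ is periodic, of period $n$, exactly when $m=0$. We work with a class of self-similar groups, the \emph{unicritical groups of type $(d,m,n)$}, which contains these iterated monodromy groups; see Definition~\ref{def:unicritical}. The $p$-Basilica group is unicritical of type $(p,0,2)$.

To state the answer, identify $T$ with the set of words over $X=\ZZ/d\ZZ$. For an abelian group $A$, let $A[[\partial T]]$ be the group of $A$-valued measures on the boundary of $T$, that is, of functions $\mu\colon T\to A$ with $\mu(v)=\sum_{x\in X}\mu(vx)$ for all $v$. Put
\[
R=\prod_{q\nmid d}\ZZ_q\qquad\text{and}\qquad M=R[[\partial T]],
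\]
where $q$ runs over primes. For $1\le i\le n$, let
\[
M_i=\{\mu\in M\mid \mu(vx)\text{ is independent of $x\in X$ whenever } |vx|\equiv i \bmod n\}.
\]
If $n=2$, $\mu\in M_1$ and $\nu\in M_2$, then at each level one of $\mu$ and $\nu$ splits evenly, so that
\[
(\mu\cdot\nu)(v)=d^{|v|}\mu(v)\nu(v)
\]
defines an element $\mu\cdot\nu$ of $M$. The group $\Aut(T)$ acts on $M$, preserving each $M_i$ and this product.

\begin{theorem}\label{thm:periodic}
Let $G$ be a unicritical group of type $(d,0,n)$. Then $\widehat G\cong C\rtimes\overline G$, where $\overline G$ acts through its action on measures and $C$ is as follows.
\begin{enumerate}
\item If $n\ne 2$, then $C\cong M_1\times\dots\times M_n$.
\item If $n=2$, and in particular if $G$ is a $p$-Basilica group, then $C$ is the Heisenberg group
\[
C\cong\begin{pmatrix}1&M_1&M\\0&1&M_2\\0&0&1\end{pmatrix}.
\]
\end{enumerate}
\end{theorem}

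The result of~\cite{DFNT} quoted above is the case $d=p$, $n=2$ of the first two parts of the following consequence.

\begin{corollary}\label{cor:periodic}
Let $G$ be a unicritical group of type $(d,0,n)$. Then:
\begin{enumerate}
\item A normal subgroup of finite index in $G$ is a congruence subgroup if and only if every prime dividing its index divides $d$.
\item The group $G$ has the weak congruence subgroup property if and only if $n\ne2$.
\item If $G=\IMG(z^d+c)$, then $\widehat G$ depends only on $d$ and $n$ up to isomorphism.
\end{enumerate}
\end{corollary}

For instance, the groups of the rabbit and of the airplane polynomial have the same finite quotients. Part~(iii) relies on the corresponding statement for $\overline G$, due to Pink~\cite{Pink} for $d=2$ and to Adams and Hyde~\cite{AH} in general. A similar phenomenon was found by Nekrashevych~\cite{Nek2} in a family of groups containing $\IMG(z^2+i)$.

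When the critical point is strictly preperiodic, the only case we know to have been treated, apart from the infinite dihedral group $\IMG(z^2-2)$, is that of $z^2+i$. Radi~\cite{Radi} proved that its group does not have the congruence subgroup property. This turns out to be very rare.

\begin{theorem}\label{thm:preperiodic}
Let $G=\IMG(z^d+c)$, where $0$ is strictly preperiodic. Then $G$ has the congruence subgroup property, except for the following six quadratic polynomials.
\begin{enumerate}
\item For $z^2-2$ we have $C\cong\prod_{q\ne2}\ZZ_q$.
\item For $z^2\pm i$, and for $z^2+c$ with $c^3+c^2-c+1=0$, we have $C\cong(\ZZ/2\ZZ)[[\partial T]]$.
\end{enumerate}
\end{theorem}

For $z^2+i$, the kernel is given in~\cite{Radi} as $(\ZZ/4\ZZ)[[\partial T]]$. We account for the difference in Remark~\ref{rem:Radi}.

Section~\ref{sec:first} deals with abelianisations and normal subgroups. In Section~\ref{sec:commutator} we find a suitable branching subgroup $K$ for each type and compute the endomorphism of $K/[K,G]$ induced by $g\mapsto(g,1,\dots,1)$. This endomorphism is usually nilpotent, and the exceptions all come from cycles of length $2$. The congruence kernels are obtained in Section~\ref{sec:CSP}.

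\smallskip
\noindent\textit{Notation.}
We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. The derived subgroup of $G$ is $G'$, and $\gamma_k(G)$ is the $k$th term of its lower central series. By $\pi$ we denote the set of primes dividing~$d$.

\section{Preliminaries}

\subsection{The group $\Aut(T)$}
Automorphisms act on the right, and the section $g_v$ of $g$ at a vertex $v$ is given by $(vw)^g=v^gw^{g_v}$. Let $\sigma$ be the rooted automorphism $x\mapsto x+1$. Let $\Gamma$ be the group of automorphisms all of whose sections act on $X$ as powers of $\sigma$. It is a pro-$\pi$ group, and each $g\in\Gamma$ can be written as
\[
g=(g_x)_{x\in X}\,\sigma^{\chi_1(g)},\qquad \chi_1(g)\in\ZZ/d\ZZ.
\]
We write $v*g$ for the automorphism that acts as $g$ below $v$ and trivially elsewhere. For a subgroup $N$ we put $X^k*N=\prod_{|v|=k}v*N$.

The \emph{support} of $g\in\St(1)$ is the set of letters $x$ with $g_x\ne1$. Elements with disjoint supports commute. For $g\in\St(1)$ and $h\in\Gamma$ we have $(g^h)_{x^h}=(g_x)^{h_x}$, so that conjugation by $h$ translates the support by $\chi_1(h)$.

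\subsection{Subgroups of $\Aut(T)$}
A group $G\le\Gamma$ is \emph{self-similar} if it contains the sections of its elements. A self-similar group is \emph{fractal} if it is transitive on $X$ and $\{g_x\mid g\in\St_G(1)\}=G$ for every $x\in X$. It is then level-transitive, and for $h\in G$ and $x,y\in X$ some element of $G$ maps $x$ to $y$ with section $h$ at $x$. The rigid level stabiliser is $\Rist_G(k)=\prod_{|v|=k}\big(G\cap v*\Aut(T)\big)$.

\begin{lem}[{\cite[proof of Thm.~4]{Gri}, \cite[Lem.~2.2]{BSZ}}]\label{lem:Grigorchuk}
Every non-trivial normal subgroup of a level-transitive group $G$ contains $\Rist_G(k)'$ for some $k$.
\end{lem}

\begin{lem}\label{lem:limit}
Let $G\le\Aut(T)$ have congruence kernel $C$.
\begin{enumerate}
\item In a finite quotient of $G$, the image of $C$ is the image of $\St_G(k)$ for all large $k$.
\item Let $(J_k)$ and $(N_k)$ be descending chains of normal subgroups with $J_k\le N_k\le\St_G(k)$. If every $N_k$ is a congruence subgroup and every normal subgroup of finite index contains some $J_k$, then $C=\varprojlim\widehat{N_k/J_k}$.
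\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows by compactness, as $C$ is the intersection of the closures of the $\St_G(k)$ in $\widehat G$. For (ii), take the inverse limit of the exact sequences $1\to\widehat{N_k/J_k}\to\widehat{G/J_k}\to G/N_k\to1$.
\end{proof}

\subsection{Unicritical groups}\label{sec:unicritical}
Let $0\le m<n$. Put $i^+=i+1$ for $1\le i<n$, and $n^+=m+1$. An index $i\in\{1,\dots,n\}$ is \emph{ordinary} if $i\notin\{m,n\}$.

\begin{defn}\label{def:unicritical}
A fractal group $G=\langle a_1,\dots,a_n\rangle\le\Gamma$ is \emph{unicritical of type $(d,m,n)$} if the following conditions hold, where conjugacy is meant in $G$.
\begin{enumerate}[label=(U\arabic*)]
\item We have $\chi_1(a_1)=1$. The first-level sections of $a_1^d$ are conjugate to $a_n$ if $m=0$, and trivial if $m\ge1$.
\item If $i$ is ordinary, then $a_{i+1}=x*u$ for some $x\in X$ and some conjugate $u$ of $a_i$.
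\item If $m\ge1$, then $a_{m+1}=(x*u)\,((x+\omega)*w)$ for some $x,\omega\in X$ with $\omega\ne0$ and some conjugates $u$ of $a_m$ and $w$ of $a_n$.
\end{enumerate}
\end{defn}

For the $p$-Basilica group, take $a_1=b$ and $a_2=a$. The groups $\mathrm{Bas}_n(\mathcal O_d)$ of~\cite{PR} are also of type $(d,0,n)$.

Let us check that $\IMG(f)$ is unicritical for $f$ as in the introduction. Let $P=\{z_1,\dots,z_n\}$, choose $t\in\CC\setminus P$, and label its preimages as $t_x=\zeta^xt_0$, where $\zeta=\exp(2\pi\sqrt{-1}/d)$. After joining $t$ to each $t_x$, path lifting gives a wreath recursion on $\pi_1(\CC\setminus P,t)$, and $\IMG(f)$ is the group of automorphisms of $T$ that it defines~\cite[Ch.~5]{Nek}. This group is fractal, because $\pi_1(\CC\setminus f^{-1}(P))\to\pi_1(\CC\setminus P)$ is onto.

Take free generators $a_i$ that go once round $z_i$ in the positive direction. Then $a_1$ permutes the $t_x$ as $\sigma$, and the lifts of $a_1^d$ go once round $0$. The point $0$ belongs to $P$ only if $m=0$, and then $0=z_n$. For $i\ge2$ the lifts of $a_i$ go once round the $d$ preimages of $z_i$. Such a lift gives a conjugate of $a_j$ if the preimage is $z_j$, and the identity if the preimage is not in $P$. Finally, if $m\ge1$ then $z_n=\zeta^\omega z_m$ for some $\omega\ne0$. Thus (U1)--(U3) hold already in the fundamental group.

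\emph{From now on $G$ is a unicritical group of type $(d,m,n)$.} Let $A_i$ be the normal closure of $a_i$, and let $E$ be the product of the $A_i$ with $i$ ordinary. Conditions (U1)--(U3) also hold for all conjugates of the generators. Since $G$ is fractal, by conjugating we may prescribe the letter $x$ in (U2) or (U3), together with one of the sections within its conjugacy class. In particular
\begin{equation}\label{eq:ordinary}
A_{i+1}=X*A_i\quad\text{for $i$ ordinary}.
\end{equation}
Likewise, for every $j$ there is a conjugate $\tilde a_j$ of $a_{j^+}$ such that $\tilde a_j^{\,e}$ lies in $\St_G(1)$ and has section $a_j$ at $0$. Here $e=d$ if $m=0$ and $j=n$, and $e=1$ otherwise. Hence
\begin{equation}\label{eq:lift}
0*[a_i,a_j]=[\,0*a_i,\ \tilde a_j^{\,e}\,]\quad\text{for $i$ ordinary},
\end{equation}
where $0*a_i$ is conjugate to $a_{i^+}$.

\section{First properties}\label{sec:first}

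We begin with the abelianisation, adapting arguments from~\cite{DFNT} and~\cite{Pink}. The map
\[
\tau\colon G\longrightarrow G/G',\qquad g\longmapsto\prod\nolimits_{x\in X}g_x\,G',
\]
is a homomorphism, and it sends $a_i$ to the product of those $a_j$ for which $j^+=i$.

\begin{lem}\label{lem:ab-periodic}
Let $m=0$. Then $G/G'$ is free abelian on $a_1,\dots,a_n$. If $\alpha_j\colon G\to\ZZ$ denotes the exponent sum of $a_j$, with $j$ read modulo $n$, then
\begin{equation}\label{eq:alpha}
\alpha_{j+1}(g)=\sum\nolimits_{x\in X}\alpha_j(g_x)\quad\text{for all $g\in G$},
\end{equation}
and
\begin{equation}\label{eq:stab}
\St_G(1)=\{(g_x)\in G^X\mid\alpha_n(g_x)\text{ is independent of }x\}.
\end{equation}
\end{lem}

\begin{proof}
The kernel $\Lambda$ of the natural map $\ZZ^n\to G/G'$ is invariant under the cyclic shift, because of $\tau$. So its $n$ coordinate projections are one and the same subgroup $I$ of $\ZZ$. For each $i$ we have $e\in I$ if and only if $a_i^e\in\prod_{j\ne i}A_j$, since this product contains $G'$. Let $e\in I$. Then $a_1^e\in A_2\cdots A_n=X*E$ by~\eqref{eq:ordinary}. Hence $d$ divides $e$ and $a_n^{e/d}\in E$, that is, $e/d\in I$. Thus $I=0$ and $\Lambda=0$.

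Now~\eqref{eq:alpha} is a restatement of the formula for $\tau$. Finally, \eqref{eq:stab} holds because $\St_G(1)=\langle a_1^d\rangle(X*E)$ and $E=\ker\alpha_n$.
\end{proof}

Define homomorphisms $\chi_k\colon\Gamma\to\ZZ/d\ZZ$ recursively by $\chi_{k+1}(g)=\sum_x\chi_k(g_x)$, and homomorphisms $\lambda_k\colon\St_G(1)\to\ZZ/d\ZZ$ by $\lambda_k(g)=\sum_x x\,\chi_k(g_x)$. Then $\chi_k$ vanishes on $\St_G(k)$ and $\lambda_k$ vanishes on $\St_G(k+1)$. Conjugation by $h$ translates the letters by $\chi_1(h)$, so
\begin{equation}\label{eq:lambda}
\lambda_k([g,h])=\chi_{k+1}(g)\,\chi_1(h)\quad\text{for $g\in\St_G(1)$ and $h\in G$}.
\end{equation}
In particular $\lambda_k$ vanishes on $\gamma_3(G)$.

\begin{lem}\label{lem:ab-preperiodic}
Let $m\ge1$. Then $a_i^d=1$ for all $i$, and for $1\le i,k\le n$ the value $\chi_k(a_i)$ is $1$ if $i=k$ and $0$ otherwise. Hence $G/G'\cong(\ZZ/d\ZZ)^n$ and $\St_G(n)\le G'$.
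\end{lem}

\begin{proof}
The identity and the conjugates of the $a_i^d$ form a subset of $\St_G(1)$ that is closed under taking sections, so all these elements are trivial. The values $\chi_k(a_i)$ follow by induction on $k$ from $\chi_{k+1}(a_i)=\sum_{j^+=i}\chi_k(a_j)$.
\end{proof}

For $N\trianglelefteq G$ we put
\[
\delta(N)=\{g\in G\mid 0*g\in N\}\quad\text{and}\quad\rho(N)=\{g_0\mid g\in N\cap\St_G(1)\}.
\]
Since $G$ is fractal, these are normal subgroups of $G$, and they do not change if $0$ is replaced by another letter. In particular $X^k*\delta^k(N)\le N$. Computing commutators section by section gives, for $L,N\trianglelefteq G$,
\begin{equation}\label{eq:delta-rho}
[\delta(L),\rho(N)]\le\delta([L,N])\quad\text{and}\quad[\rho(L),\rho(N)]\le\rho([L,N]).
\end{equation}
As $\rho(G)=G$, it follows from~\eqref{eq:ordinary} and~\eqref{eq:delta-rho} that
\begin{equation}\label{eq:EG}
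[E,G]\le\delta(G').
\end{equation}
We call the types $(d,0,1)$ and $(2,1,2)$ \emph{elementary}.

\begin{lem}\label{lem:rho}
The subgroup $\rho(G')$ contains $EG'$, and it contains $a_ma_n$ if $m\ge1$. If the type is not elementary, then $\rho^2(G')=G$.
\end{lem}

\begin{proof}
By~\eqref{eq:delta-rho} we have $\rho(G')\ge G'$, and so $\rho^2(G')\ge\rho(G')$. For $i\ge2$, the section of $[a_1,a_i]$ at a letter $y$ is congruent to $(a_i)_y(a_i)_{y-1}^{-1}$ modulo $G'$. By (U2), this gives $E\le\rho(G')$. If $m=0$ and $n\ge2$, then $a_1\in E$, and so $a_n\in\rho^2(G')$ by (U1).

Let $m\ge1$, and consider $[a_1,a_{m+1}]$ modulo $G'$, with $x$ as in (U3). If $\omega\ne-1$, its sections at $x$ and $x+\omega+1$ are $a_m$ and $a_n^{-1}$. If $\omega\ne1$, its sections at $x+1$ and $x+\omega$ are $a_m^{-1}$ and $a_n$. So $\rho(G')=G$ if $d\ge3$. If $d=2$, we obtain $a_ma_n\in\rho(G')$, and it remains to put one of $a_m$ and $a_n$ into $\rho^2(G')$. If $n\ge m+2$, we use (U3) and $a_{m+1}\in E$. If $n=m+1$ and $m\ge2$, then $a_m$ has a trivial first-level section, and the section of $a_ma_n\in\St_G(1)$ at that letter is conjugate to $a_m$ or $a_n$.
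\end{proof}

We say that $K\trianglelefteq G$ is \emph{admissible} if $\gamma_3(G)\le K\le\delta(K)$. In this case $[K,G]\le\delta([K,G])$ by~\eqref{eq:delta-rho}, and so $g\mapsto x*g$ induces an endomorphism
\[
\iota\colon K/[K,G]\longrightarrow K/[K,G].
\]
It does not depend on $x$, because $x*g$ is conjugate to $0*g$. We write $K/[K,G]$ additively.

\begin{lem}\label{lem:normal}
Suppose that the type is not elementary and that $K$ is admissible. Then every non-trivial normal subgroup of $G$ contains $X^k*[K,G]$ for some $k$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:rho} and~\eqref{eq:delta-rho}, we have $\rho^4(K)\ge\rho^4(G'')\ge\rho^2(G')=G$. Hence $\delta^4(K')\ge[\delta^4(K),\rho^4(K)]\ge[K,G]$, that is, $X^4*[K,G]\le K'$. Since $X^l*K\le\Rist_G(l)$ for every $l$, Lemma~\ref{lem:Grigorchuk} completes the proof.
\end{proof}

\section{Commutator subgroup structure}\label{sec:commutator}

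Let $K\trianglelefteq G$, and suppose that $K$ contains $[A_i,G]$ or $[A_j,G]$. We then denote by $\kappa_{ij}$ the class of $[a_i,a_j]$ in $K/[K,G]$. This class does not change if $a_i$ and $a_j$ are replaced by conjugates. Indeed, if for instance $[A_i,G]\le K$, then $[a_i^g,a_j^h]$ is conjugate to $[a_i^{gh^{-1}},a_j]$ and $a_i^{gh^{-1}}\in a_iK$. In particular $\kappa_{ij}=0$ as soon as some conjugates of $a_i$ and $a_j$ have disjoint supports. By (U2) and (U3), this shows that
\begin{equation}\label{eq:vanish}
\kappa_{ij}=0\quad\text{for distinct $i,j\ge2$, unless $d=2$ and $m+1\in\{i,j\}$}.
\end{equation}

\subsection{Cycles of length two}
The next result provides the commutators that survive. For the $p$-Basilica groups, case (a) is in~\cite{DFNT}; see also~\cite{PR}. For $z^2+i$, case (b) is closely related to the parity function used in~\cite{Radi}.

\begin{pr}\label{pr:class-two}
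Assume one of the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The type is $(d,0,2)$, and $H=\langle s,t\rangle$ is the free nilpotent group of class $2$ and rank $2$.
\item The group $G=\IMG(f)$ has type $(2,1,3)$ or $(2,2,4)$, and $H$ is the dihedral group of order $8$, generated by involutions $s$ and $t$.
\end{enumerate}
Then there is an epimorphism $G\to H$ that sends $a_i$ to $s$ for $i$ odd and to $t$ for $i$ even.
\end{pr}

\begin{proof}
In case (a), let $F$ be the free group on $b_1,b_2$. In case (b), let $F=\langle b_1\rangle*\dots*\langle b_n\rangle$ be the quotient of $\pi_1(\CC\setminus P)$ by the squares of the generators. Let $L$ be the kernel of the map $F\to G$ given by $b_i\mapsto a_i$. The wreath recursion of $G$ lifts to a homomorphism $F\to F\wr\langle\sigma\rangle$ for which the $b_i$ satisfy (U1)--(U3). In case (b) it comes from path lifting. In case (a) we lift the conjugating element in (U2), and lift the sections of $a_1$ so that their ordered product is conjugate to $b_2$. Sections of elements of $L$ lie in $L$, and $L\le F'$ by Lemmas~\ref{lem:ab-periodic} and~\ref{lem:ab-preperiodic}. Let $\phi\colon F\to H$ send $b_i$ to $s$ or $t$ according to the parity of $i$. We must show that $\phi(L)$ is trivial.

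The kernel $S$ of $F\to\langle\sigma\rangle$ is generated by the conjugates of $b_2,\dots,b_n$ under $1,b_1,\dots,b_1^{d-1}$, together with $b_1^d$ in case (a). Taking sections gives a map $S/S'\to(F/F')^X$. By (U1)--(U3), the images of these generators are linearly independent, over $\ZZ$ in case (a) and over $\ZZ/2\ZZ$ in case (b), where the generators are involutions. So this map is injective, and therefore $L\le S'$.

Write the central cyclic group $H'$ additively, and put $\varepsilon=-d$ in case (a) and $\varepsilon=1$ in case (b). We claim that
\begin{equation}\label{eq:recursion}
\phi(g)=\varepsilon\sum\nolimits_{x\in X}\phi(g_x)\quad\text{for all $g\in S'$}.
\end{equation}
Both sides are homomorphisms $S'\to H'$ that are invariant under conjugation by $S$. So it suffices to consider commutators of two generators of $S$, bearing in mind that a commutator in $H$ depends only on the classes of its entries modulo $H'$.

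In case (a), both sides vanish on the commutator of two conjugates of $b_2$. If $y$ is conjugate to $b_2$, then $\phi([b_1^d,y])=d[s,t]$, while $[b_1^d,y]$ has a single non-trivial section, which maps to $[t,s]$. In case (b), take conjugates of $b_i$ and $b_j$ with $i,j\ge2$. The non-trivial sections of $b_i$ are conjugate to generators whose indices have parity opposite to $i$, as $n=m+2$. Hence both sides vanish if $i\equiv j\pmod 2$. Otherwise one of $i,j$ is $m+1$, because $m\le2$. Then one of the two elements has full support and the other is supported at a single letter, so both sides equal $[s,t]$. This proves~\eqref{eq:recursion}.

In case (a) we conclude that $\phi(L)\le d\,\phi(L)$ in $H'\cong\ZZ$, and so $\phi(L)=0$. In case (b), for $r\in L$ and every $k$ we get $\phi(r)=\sum_{|v|=k}\phi(r_v)$. Represent $r$ by a loop. Its lifts under $f^k$ are loops, which represent the conjugacy classes of the $r_v$. Their diameters tend uniformly to $0$, since $f$ expands its orbifold metric uniformly on compact subsets of $\CC$; see \cite[\S19]{Mil} or \cite[\S6.4]{Nek}. For large $k$, each lift thus lies in a disc containing at most one point of $P$, and so $r_v$ is conjugate to a power of some $b_i$. As $r_v\in L\le F'$, it follows that $r_v=1$. Hence $\phi(r)=0$.
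\end{proof}

\subsection{The periodic case}

\begin{lem}\label{lem:iota-periodic}
Let $m=0$ and $n\ge2$. Then $K=G'$ is admissible. If $n\ge3$ then $\iota^2=0$. If $n=2$ then $G'/\gamma_3(G)=\langle\kappa_{12}\rangle\cong\ZZ$ and $\iota$ is multiplication by $-d$.
\end{lem}

\begin{proof}
Since $G/E$ is cyclic we have $G'=[E,G]$, so $G'$ is admissible by~\eqref{eq:EG}. The group $G'/\gamma_3(G)$ is generated by the $\kappa_{ij}$ with $i<j$, and $\iota(\kappa_{ij})$ is a multiple of $\kappa_{i^+j^+}$ by~\eqref{eq:lift}. If $n\ge3$, one of the pairs $\{i,j\}$, $\{i+1,j+1\}$, $\{i+2,j+2\}$ avoids $1$ modulo $n$, and so $\iota^2(\kappa_{ij})=0$ by~\eqref{eq:vanish}. If $n=2$, then $\kappa_{12}$ has infinite order by Proposition~\ref{pr:class-two}, and~\eqref{eq:lift} gives $\iota(\kappa_{12})=d\kappa_{21}$.
\end{proof}

\subsection{The preperiodic case}
Let $m\ge1$. We divide the non-elementary types into three cases, as is done for the closures in~\cite{AH}; for $d=2$ compare the branching subgroups found in~\cite{BN}.
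\begin{enumerate}[label=(\Roman*)]
\item Either $2\omega\ne0$, or else $m\ge2$ and the type is not $(2,2,3)$.
\item We have $2\omega=0$ and $m=1$, and the type is not $(2,1,2)$.
\item The type is $(2,2,3)$.
\end{enumerate}

\begin{lem}\label{lem:I}
In case \textup{(I)}, $K=G'$ is an admissible congruence subgroup and $\iota(\kappa_{mn})=0$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:ab-preperiodic}, $G'$ is a congruence subgroup. It is the normal closure of $[E,G]$ and $[a_m,a_n]$. In view of~\eqref{eq:EG}, it suffices to show that $0*[a_m,a_n]\in G'$ and then that $\iota(\kappa_{mn})=0$.

Suppose that $2\omega\ne0$. Choose conjugates $u$ and $w$ of $a_{m+1}$ with $u_0=a_m$ and $w_0=a_n$, supported on $\{0,\omega\}$ and $\{-\omega,0\}$ respectively. Then $0*[a_m,a_n]=[u,w]$, which lies in $\gamma_3(G)$ because $u\equiv w$ modulo $G'$.

Now let $m\ge2$, so that $a_1\in E$. We show that $a_m$ commutes with $a_n^g$ for some $g\in E$. This implies $[a_m,a_n]\in[E,G]$ and $\kappa_{mn}=0$, as required. Write $a_m=x*u$ with $u$ conjugate to $a_{m-1}$. If $d\ge3$ or $n\ge m+2$, the support of $a_n$ is not all of $X$, and we can take for $g$ a power of $a_1$. Otherwise $d=2$, $n=m+1$ and $m\ge3$. Choose $h\in\langle a_1\rangle$ such that the section $w$ of $a_n^h$ at $x$ is conjugate to $a_m$. Each of $u$ and $w$ lies in $\St_G(1)$ and is supported at a single letter, so $u$ commutes with $w$ or with $w^{a_1}$. As $x*a_1\in A_2\le E$, we can take $g=h$ or $g=h\,(x*a_1)$.
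\end{proof}

\begin{lem}\label{lem:II}
In case \textup{(II)}, $K=[E,G]\gamma_3(G)$ is an admissible congruence subgroup. It is the normal closure of $[E,G]$ and $r=[a_1,a_1^{a_n}]$, and $\iota$ kills the class of $r$.
\end{lem}

\begin{proof}
The support of a conjugate $h$ of $a_n$ is a single letter if $n\ge3$. If $n=2$, it has the form $\{x,x+d/2\}$ with $d\ge4$. In both cases it is disjoint from its translate by $1$, and so
\begin{equation}\label{eq:II}
[h,h^g]=1\quad\text{for all conjugates $g$ of $a_1$ and $h$ of $a_n$}.
\end{equation}
Modulo the normal closure of $[E,G]$ and $r$, the commutator $[a_1,a_n]$ therefore commutes with all generators, and the quotient has class at most $2$. Since $r\in\gamma_3(G)$, this normal closure is $K$.

If $i$ is ordinary and $j\ne i$, then $i^+$ and $j^+$ are distinct and greater than $1$, so one of them is ordinary. Hence $[E,G]\le\delta([E,G])$ by~\eqref{eq:lift}. Next, as $\omega=-\omega$, there are conjugates of $a_2$ of the form $u=(0*a_1)(\omega*h)$ and $w=(0*a_n)(\omega*g)$, with $g$ and $h$ as in~\eqref{eq:II}. Then
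\[
0*r=[u,u^w]=[u,[u,w]]\in\gamma_4(G)\le[K,G],
\]
because $[u,w]\in\gamma_3(G)$. So $K$ is admissible and $\iota$ kills the class of $r$.

Finally, $G'/K$ is generated by $[a_n,a_1]$ and has order dividing $d$. By~\eqref{eq:lambda} and Lemma~\ref{lem:ab-preperiodic}, the map $\lambda_{n-1}$ vanishes on $K$ and sends $[a_n,a_1]$ to $1$. Thus $K=G'\cap\ker\lambda_{n-1}\ge\St_G(n)$.
\end{proof}

\begin{lem}\label{lem:III}
In case \textup{(III)}, $K=\langle[a_1,a_2a_3]\rangle\gamma_3(G)$ is an admissible congruence subgroup and $\iota=0$.
\end{lem}

\begin{proof}
The generators are involutions. If $g$ is conjugate to $a_1$ and $h$ to $a_2$, then $h$ and $h^g$ have disjoint supports, so $(gh)^4=1$. Replacing $a_2$ by $a_2^{a_1}$ if necessary, which does not change $K$, we may assume that $a_2$ is supported at the letter where the section of $a_3$ is conjugate to $a_2$. The sections of $a_2a_3$ are then a product $gh$ as above and an involution, so $(a_2a_3)^4=1$. Thus $\langle a_1,a_2\rangle$ and $\langle a_2,a_3\rangle$ have class at most $2$.

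The group $G'$ is generated by $K$, $[a_1,a_2]$ and $[a_2,a_3]$, so $a_2$ centralises $G'/[K,G]$. Put $Y=\langle a_1,a_2a_3\rangle G'$. By~\eqref{eq:ordinary}, \eqref{eq:delta-rho} and Lemma~\ref{lem:rho},
\[
[A_1,Y]\le[\delta(A_2),\rho(G')]\le\delta([A_2,G'])\le\delta([K,G]).
\]
Now work modulo $[A_1,Y]$. There $[a_1,a_2a_3]=1$, and so $[a_1,a_3]=[a_1,a_2]$. This element of $A_1$ commutes with $Y$ and with $a_2$, so it is central. The element $[a_2,a_3]$ of $Y$ commutes with $a_1$, $a_2$ and $a_3$, so it is central as well. Hence $K\le[A_1,Y]\le\delta([K,G])$, which shows that $K$ is admissible and that $\iota=0$.

It remains to prove that $\St_G(4)\le\gamma_3(G)$. The group $G'/\gamma_3(G)$ is an elementary abelian $2$-group generated by $[a_2,a_1]$, $[a_3,a_1]$ and $[a_2,a_3]$. By~\eqref{eq:lambda}, the pair $(\lambda_1,\lambda_2)$ takes the values $(1,0)$, $(0,1)$ and $(0,0)$ on these generators. So it suffices to find a $G$-invariant homomorphism $\eta\colon G'\to\ZZ/2\ZZ$ that vanishes on $\St_G(4)$ and satisfies $\eta([a_2,a_3])=1$.

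Put $\lambda=\lambda_1+\lambda_2$ and $Z=G'\cap\ker\lambda$. Then $Z\ge K\ge Y'$. The sections of the three commutators above lie in $Y$, and hence so do the first-level sections of all elements of $G'$. The formula for $\tau$ shows that $h_0h_1\in Y$ for $h\in G$, and that $g_0g_1\in G'$ for $g\in G'$. As $Y/Z$ is abelian, $\eta(g)=\lambda(g_0g_1)$ is a homomorphism on $G'$, and it vanishes on $\St_G(4)$. The sections of $g^h$ are $g_0^{h_0}$ and $g_1^{h_1}$ in some order. Since $g_1\equiv g_0$ modulo $G'$, their product is congruent modulo $Z$ to
\[
g_0g_1[g_0,h_0][g_1,h_1]\equiv g_0g_1[g_0,h_0h_1]\equiv g_0g_1.
\]
So $\eta$ is $G$-invariant. Lastly, the only non-trivial section of $[a_2,a_3]$ is a commutator of conjugates of $a_1$ and $a_2$, whence $\eta([a_2,a_3])=1$.
\end{proof}

\begin{pr}\label{pr:stable}
Let $m\ge1$, suppose that the type is not elementary, and let $K$ be as in Lemma~\ref{lem:I}, \ref{lem:II} or~\ref{lem:III}. Put $B=\bigcap_k\iota^k(K/[K,G])$. Then $B=0$ unless the type is $(2,1,3)$ or $(2,2,4)$. For these two types $|B|\le2$, with equality if $G=\IMG(f)$.
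\end{pr}

\begin{proof}
We may assume that we are in case (I) or (II). The group $K/[K,G]$ is generated by one element of $\ker\iota$ together with the $\kappa_{ij}$ for $i\ne j$ and $\{i,j\}\ne\{m,n\}$. For the latter, \eqref{eq:lift} gives $\iota(\kappa_{ij})=\kappa_{i^+j^+}$. So the image of $\iota^m$ lies in $\langle\kappa_{ij}\mid m<i<j\le n\rangle$, and $\iota$ permutes the generators of this subgroup up to sign. Therefore this subgroup is $B$, and $\iota$ is an automorphism of it.

Clearly $B=0$ if $n=m+1$, and by~\eqref{eq:vanish} also if $d\ge3$. If $n\ge m+3$, every pair of indices in the cycle $m+1,\dots,n$ can be shifted to a pair avoiding $m+1$, so again $B=0$. This leaves $d=2$ and $n=m+2$. Then $B$ is generated by $\kappa_{m+1,m+2}$, which has order at most $2$ because $a_{m+2}^2=1$. If $m\ge3$, then $\kappa_{m+1,m+2}=\iota^2(\kappa_{m-1,m})=0$ by~\eqref{eq:vanish}. If $m\le2$ and $G=\IMG(f)$, the epimorphism of Proposition~\ref{pr:class-two} kills $[K,G]\le\gamma_3(G)$ but not $[a_{m+1},a_{m+2}]$, so $B\ne0$.
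\end{proof}

\section{Congruence subgroup properties}\label{sec:CSP}

\subsection{Periodic critical point}
Let $m=0$. For an abelian group $A$, let $M_i^k(A)$ be the group of $A$-valued functions $\mu$ on the vertices of length at most $k$ such that, for all $|v|<k$,
\[
\mu(v)=\sum\nolimits_{x\in X}\mu(vx),\qquad\text{and $\mu(vx)$ is independent of $x$ if $|vx|\equiv i\bmod n$}.
\]
For $g\in\St_G(k)$ and $|v|\le k$, put $\mu_i(g)(v)=\alpha_{i-|v|}(g_v)$.

\begin{lem}\label{lem:measures}
The map $(\mu_1,\dots,\mu_n)$ is an epimorphism $\St_G(k)\to\prod_{i=1}^nM_i^k(\ZZ)$ with kernel $X^k*G'$. It satisfies $\mu_i(g^h)(v^h)=\mu_i(g)(v)$ for all $h\in G$.
\end{lem}

\begin{proof}
We have $\mu_i(g)\in M_i^k(\ZZ)$ by~\eqref{eq:alpha} and~\eqref{eq:stab}. The last assertion holds because $(g^h)_{v^h}$ is conjugate to $g_v$. Conversely, let $\nu_i\in M_i^k(\ZZ)$ be given for every $i$. For $|v|=k$ choose any $g_v\in G$ such that $\alpha_{i-|v|}(g_v)=\nu_i(v)$ for all $i$. Going up the tree, define $g_v=(g_{vx})_{x\in X}$ for $|v|<k$. At each step $g_v\in\St_G(1)$ by~\eqref{eq:stab}, and $\alpha_{i-|v|}(g_v)=\nu_i(v)$ by~\eqref{eq:alpha}. This proves surjectivity, and taking all $\nu_i=0$ identifies the kernel.
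\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
Put $J=G'$ if $n\ne2$ and $J=\gamma_3(G)$ if $n=2$. Every normal subgroup of finite index contains some $X^k*J$. This is trivial for $n=1$, and follows from Lemmas~\ref{lem:normal} and~\ref{lem:iota-periodic} for $n\ge2$. By Lemma~\ref{lem:limit}(ii),
\[
C=\varprojlim\widehat{S_k},\qquad\text{where } S_k=\St_G(k)/(X^k*J).
\]
Since $M_i^k(\ZZ)$ is the kernel of an integer matrix and $\widehat\ZZ$ is flat, its profinite completion is $M_i^k(\widehat\ZZ)$. Let $\mu\in\varprojlim M_i^k(\widehat\ZZ)$. Because of the even splitting at the levels congruent to $i$, every value of $\mu$ is $d$ times a sum of values of $\mu$. So all values lie in $\bigcap_ld^l\widehat\ZZ=R$, and $\varprojlim M_i^k(\widehat\ZZ)=M_i$. If $n\ne2$, Lemma~\ref{lem:measures} now gives an isomorphism $C\cong M_1\times\dots\times M_n$ that is equivariant under $G$, and by continuity under $\widehat G$.

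Let $n=2$. By Lemmas~\ref{lem:iota-periodic} and~\ref{lem:measures}, we have central extensions
\[
1\longrightarrow\ZZ^{X^k}\longrightarrow S_k\longrightarrow M_1^k(\ZZ)\times M_2^k(\ZZ)\longrightarrow1,
\]
where the left-hand term records the coefficient $e(v)$ of $\kappa_{12}$ in the section at $v$. They remain exact after profinite completion, since $S_k$ is finitely generated and nilpotent. The limit of the completed left-hand terms consists of the functions $e\colon T\to\widehat\ZZ$ with $e(v)=-d\sum_xe(vx)$, because $\iota=-d$. Such a function takes values in $R$, and we identify it with the measure $v\mapsto(-d)^{|v|}e(v)$. We obtain a $\widehat G$-equivariant central extension
\begin{equation}\label{eq:central}
1\longrightarrow M\longrightarrow C\longrightarrow M_1\times M_2\longrightarrow1.
\end{equation}
For $g,h\in\St_G(k)$ and $|v|=k$, the coefficient of $\kappa_{12}$ in $[g_v,h_v]$ is
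\[
\alpha_1(g_v)\alpha_2(h_v)-\alpha_2(g_v)\alpha_1(h_v)=(-1)^k\big(\mu_1(g)(v)\,\mu_2(h)(v)-\mu_2(g)(v)\,\mu_1(h)(v)\big).
\]
By continuity, the commutator in $C$ is therefore given by
\begin{equation}\label{eq:commutator}
[g,h]=\mu_1(g)\cdot\mu_2(h)-\mu_1(h)\cdot\mu_2(g)\in M.
\end{equation}

For every $n$, we have now shown that $C$ is a pro-$\pi'$ group, while $\overline G$ is a pro-$\pi$ group. By the profinite Schur--Zassenhaus theorem~\cite[Thm.~2.3.15]{RZ}, $C$ has a closed complement $Q\cong\overline G$ in $\widehat G$. This completes the proof for $n\ne2$.

For $n=2$, the preimage $U_i$ of $M_i$ in~\eqref{eq:central} is $Q$-invariant, and it is abelian by~\eqref{eq:commutator}. So it is a profinite $R$-module. The epimorphism $U_i\to M_i$ has a continuous homomorphic section $s$, because $M_i$ is torsion-free and so has divisible Pontryagin dual. The Haar measure of $Q$ takes values in $\ZZ[1/d]\subseteq R$ on clopen sets. We can thus average $s$ to a continuous $Q$-equivariant homomorphic section
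\[
s_i(\mu)=\int_Qs\big(\mu^{h^{-1}}\big)^h\,dh.
\]
Every element of $C$ is uniquely of the form $s_2(\nu)s_1(\mu)\xi$ with $(\mu,\nu,\xi)\in M_1\times M_2\times M$. In these coordinates $Q$ acts entrywise, and by~\eqref{eq:commutator} the group law is
\[
(\mu,\nu,\xi)(\mu',\nu',\xi')=(\mu+\mu',\ \nu+\nu',\ \xi+\xi'+\mu\cdot\nu').
\]
This is the multiplication of the matrices in the statement.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:periodic}]
(i) The quotients $G/\St_G(k)$ are $\pi$-groups. Conversely, the pro-$\pi'$ group $C$ has trivial image in every finite $\pi$-quotient of $G$, and Lemma~\ref{lem:limit}(i) applies.

(ii) By Lemma~\ref{lem:limit}(i), the weak congruence subgroup property holds if and only if $C$ is abelian. For $n=2$ it is not abelian, since the measure $\mu(v)=d^{-|v|}$ lies in $M_1\cap M_2$ and $\mu\cdot\mu=\mu\ne0$.

(iii) The closure $\overline G$ is the geometric profinite iterated monodromy group of $f$; see \cite[Prop.~6.4.2]{Nek}. By \cite[Thm.~1.1(2)]{AH}, its conjugacy class in $\Aut(T)$ depends only on $d$ and $n$. The semidirect product in Theorem~\ref{thm:periodic} depends only on $n$ and this conjugacy class.
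\end{proof}

\subsection{Strictly preperiodic critical point}
The following inverse limit is computed as in~\cite{BSZ}, with $K/[K,G]$ in place of $K/K'$; compare~\cite{BS}.

\begin{thm}\label{thm:kernel}
Let $G$ be a unicritical group of non-elementary type with $m\ge1$. Then $G$ is just infinite, and $C\cong B[[\partial T]]$ with $B$ as in Proposition~\ref{pr:stable}.
\end{thm}

\begin{proof}
Let $K$ be the admissible subgroup found in Section~\ref{sec:commutator}, and let $\St_G(l)\le K$. Then $\St_G(k+l)\le X^k*K\le\St_G(k)$ for all $k$. The group $G/[K,G]$ is nilpotent and generated by finitely many elements of finite order, so it is finite. Hence $X^k*[K,G]$ has finite index in $G$, and $G$ is just infinite by Lemma~\ref{lem:normal}. Moreover, Lemma~\ref{lem:limit}(ii) gives
\[
C=\varprojlim\frac{X^k*K}{X^k*[K,G]}=\Big\{e\colon T\to K/[K,G]\ \Big|\ e(v)=\iota\Big(\sum\nolimits_{x\in X}e(vx)\Big)\text{ for all }v\Big\}.
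\]
Every such $e$ takes its values in $B$, on which $\iota$ is an automorphism. Sending $e$ to the measure $v\mapsto\iota^{|v|}(e(v))$ is therefore an isomorphism from $C$ onto $B[[\partial T]]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:preperiodic}]
Suppose first that the type is $(2,1,2)$. This means that $d=2$ and $z_2=-z_1\ne0$, that is, $c=-2$. Then $G$ is infinite and generated by two involutions, so $\widehat G\cong\widehat\ZZ\rtimes\ZZ/2\ZZ$. Its only infinite pro-$2$ quotient is $\ZZ_2\rtimes\ZZ/2\ZZ$, and hence $C\cong\prod_{q\ne2}\ZZ_q$.

For the other types we combine Theorem~\ref{thm:kernel} with Proposition~\ref{pr:stable}. It only remains to list the parameters of type $(2,m,m+2)$ for $m=1,2$. This type occurs exactly when $z_m\ne0$ and $-z_m$ has exact period $2$. For $c\ne-3/4$, the points of exact period $2$ are the roots of $z^2+z+c+1$, while for $c=-3/4$ there are none. Substituting $z=-c$ gives $c^2+1=0$. Substituting $z=-(c^2+c)$ gives $(c+1)(c^3+c^2-c+1)=0$, and $c=-1$ is excluded since then $z_2=0$. The cubic factor has three distinct roots.
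\end{proof}

\begin{rem}\label{rem:Radi}
In~\cite{Radi}, the group $G=\IMG(z^2+i)$ is generated by $a=\sigma$, $b=(a,c)$ and $c=(b,1)$, and $K$ is the normal closure of $x=[a,b]$ and $[b,c]$. The coefficient group $\ZZ/4\ZZ$ is accompanied there by the assertion that $K/K'\cong(\ZZ/4\ZZ)^5$, with five generators that include $t=00*x$. However, $x^2\in K$ fixes the second level and has all four sections there equal to $b$, and $x^b=x^{-1}$. Hence
\[
t^{-2}=00*[x,b]=[t,x^2]\in K',
\]
so $t$ has order at most $2$ in $K/K'$. The main result of~\cite{Radi}, that $G$ is just infinite and does not have the congruence subgroup property, agrees with Theorems~\ref{thm:preperiodic} and~\ref{thm:kernel}.
\end{rem}

\end{document}
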